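\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\const}{const}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Gt}{\widetilde{\Gamma}_\pi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
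\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Holomorphic discrete series and Schur orthogonality]{The holomorphic discrete series in the generalized Whittaker space via Schur orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2010]{Primary 22E46; Secondary 43A85.}

\begin{abstract}
Let $G$ be the automorphism group of an irreducible symmetric tube domain, $N$ its subgroup of translations and $\psi$ a character of $N$ given by a point of the symmetric cone. Frahm, \'Olafsson and {\O}rsted determined the holomorphic discrete series part of $L^2(G/N,\psi)$ and its orthogonality relations. We give a short proof of their theorem. A compactly supported average over the Levi factor maps $L^2(G/N,\psi)$ isometrically into $L^2(G)$ and turns Whittaker coefficients into ordinary matrix coefficients, so that Schur's orthogonality relations apply. The formal dimension is then the formal degree of the representation. We evaluate it, and correct the explicit formulas of the original statement.
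\end{abstract}

\maketitle

\section*{Introduction}

Inducing a non-degenerate unitary character $\psi$ from a unipotent subgroup $N$ of a reductive group $G$ gives a Whittaker space $L^2(G/N,\psi)$. Its irreducible subrepresentations are built from Whittaker vectors, and the analytic problem is to decide when the resulting functions on $G/N$ are square-integrable and to find their norms. Frahm, \'Olafsson and {\O}rsted~\cite{FOO22} solved this problem for the holomorphic discrete series of a group of tube type, with $N$ the unipotent radical of the Siegel parabolic subgroup $LN$. In this note we transfer the problem to $L^2(G)$, where its solution is classical.

\subsection*{Discrete spectrum and formal dimension}

As in \cite{FOO22}, let $G$ be the automorphism group of the tube domain over an irreducible symmetric cone $\Omega$, and let $\psi=\psi_v$ be the character attached to a point $v\in\Omega$. For a unitary representation $(\sigma,\calH_\sigma)$ of $G$, denote by $\calH_\sigma^{-\infty,\psi}$ the space of \emph{generalized Whittaker vectors}. These are the continuous linear forms $W$ on the smooth vectors $\calH_\sigma^\infty$ with $W\circ\sigma(n)=\psi(n)W$ for all $n\in N$. Their \emph{Whittaker coefficients} are the functions
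$$ \iota_\sigma(f\otimes W)(g)=W\big(\sigma(g)^{-1}f\big)\qquad(f\in\calH_\sigma^\infty,\ g\in G). $$
We prove the main result \cite[Theorem B]{FOO22} in the following form.

\begin{thmalph}[see Proposition~\ref{prop:Whittaker}, Theorem~\ref{thm:Main}, Corollary~\ref{cor:HW} and Proposition~\ref{prop:Degree}]\label{thm:A}
Let $\sigma$ be a holomorphic discrete series representation of $G$ with lowest $K$-type $\pi$.
\begin{enumerate}
\item The space $\calH_\sigma^{-\infty,\psi}$ has dimension $\dim\pi$, and $\iota_\sigma$ extends to a $G$-equivariant isomorphism from $\calH_\sigma\otimes\calH_\sigma^{-\infty,\psi}$ onto the $\sigma$-isotypic component of $L^2(G/N,\psi)$.
\item With the explicit inner product \eqref{eq:InnerProduct} on $\calH_\sigma^{-\infty,\psi}$,
$$ \ip{\iota_\sigma(f\otimes W)}{\iota_\sigma(f'\otimes W')}_{L^2(G/N,\psi)}=\frac{1}{d(\sigma)}\ip{f}{f'}\ip{W}{W'} $$
for all $f,f'\in\calH_\sigma$ and $W,W'\in\calH_\sigma^{-\infty,\psi}$. The formal dimension $d(\sigma)$ is the formal degree of $\sigma$ in $L^2(G)$ and is given by \eqref{eq:Degree}.
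\end{enumerate}
No other unitary highest weight representation contributes to the Plancherel formula for $L^2(G/N,\psi)$.
\end{thmalph}

Our formulas for the inner product and the constant differ from those displayed in \cite{FOO22}. Remark~\ref{rem:Comparison} explains the difference, which is partly a normalization and partly a correction.

\subsection*{From the Whittaker space to the group}

The proof rests on one operator $A$, an average of right translates over a compact subset of $L$.

\begin{thmalph}[see Lemma~\ref{lem:Isometry} and \eqref{eq:Key}]\label{thm:B}
The operator $A$ is a $G$-equivariant isometry $L^2(G/N,\psi)\to L^2(G)$. It takes every Whittaker coefficient of a holomorphic discrete series representation to an ordinary matrix coefficient.
\end{thmalph}

The norm identity for $A$ follows from the Euclidean Plancherel theorem, and it holds whether or not the norms are finite. It therefore gives square-integrability, the orthogonality relations and the exclusion of the other highest weight representations all at once.

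\subsection*{Relation to other work}

Yamashita~\cite{Yam88} constructed the embeddings by solving the differential equations for a highest weight vector. The dimension of the space of Whittaker vectors is due to Wallach~\cite{Wal03}. Our upper bound for it is the standard Poincar\'e--Birkhoff--Witt argument for highest weight modules, whose Whittaker models go back to Hashizume~\cite{Has82}. The proof in \cite{FOO22} finds the lowest $K$-type in the $L^2$-model, using the Bessel operator, and integrates its Whittaker coefficients over $G/N$. The other highest weight representations are treated there by means of the inclusion $G\subseteq P^+K_\CC N_\CC$ and analytic continuation in the highest weight. The sequel \cite{FOO24} uses this inclusion and $\SU(1,1)$-reduction to cover groups of non-tube type. None of these steps is needed below. We keep from \cite{FOO22} the setting, which is the $L^2$-model of \cite{DG93}, and the observation that evaluation at a point of $\Omega$ is a Whittaker vector. We use none of the results proved there, and we do not discuss the other models or the Hardy space.

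The idea of comparing $L^2(G/N,\psi)$ with $L^2(G)$ is not ours. Closest to this note are the Bessel--Plancherel theorems of Gomez~\cite{Gom12} and Gan--Gomez~\cite[Theorem 5]{GG14}. Starting from Harish-Chandra's Plancherel theorem, they decompose the whole Whittaker space and identify the multiplicity spaces with those in the restriction to the Siegel parabolic subgroup. For maximal unipotent subgroups, Sakellaridis--Venkatesh~\cite[\S6.3]{SV17} and Beuzart-Plessis~\cite[\S2.14]{BP21} pass from matrix coefficients to Whittaker functions by a regularized integral over $N$. The operator $A$ is an elementary form of this comparison, run in the opposite direction. It applies to one coefficient at a time, so it needs no direct integrals, no Plancherel theorem for $G$ and no decay estimates.

\subsection*{Structure of the paper}

Section~\ref{sec:HolDS} fixes the notation and states the classical facts that we use. The Whittaker vectors are determined in Section~\ref{sec:Whittaker}. In Section~\ref{sec:Spectrum} we define $A$, prove both theorems and compute the formal dimension.

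\section{The holomorphic discrete series}\label{sec:HolDS}

Inner products are linear in the first variable. For Jordan algebras we refer to \cite{FK94}.

\subsection{Groups and measures}

Let $V$ be a simple Euclidean Jordan algebra of dimension $n$ and rank $r$, with unit $e$, trace form $(x|y)=\tr(xy)$, determinant $\Delta$, quadratic representation $P$ and symmetric cone $\Omega$. Put $T_\Omega=V+i\Omega$ and $G=\Aut(T_\Omega)$. The group $G$ contains the stabilizer $K$ of $ie$, the linear group $L=\Aut(\Omega)$ and the group $N$ of translations $n_x$ ($x\in V$), and $ln_xl^{-1}=n_{lx}$ for $l\in L$. For $u\in\Omega$, the element $l_u=P(u^{1/2})\in L$ satisfies
$$ l_u^*=l_u,\qquad l_ue=u,\qquad \det l_u=\Delta(u)^{\frac nr}. $$

We scale Lebesgue measure on $V$ so that the Fourier transform with kernel $e^{i(x|u)}$ is unitary, and write $d^*u=\Delta(u)^{-\frac nr}du$. The Haar measure of $G$ is $dg=\Delta(y)^{-\frac{2n}r}dx\,dy\,dk$ for $g=n_xl_yk$, where $K$ has volume one. The invariant measure $d\dot g$ on $G/N$ is fixed by
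$$ \int_G\varphi(g)\,dg=\int_{G/N}\int_V\varphi(gn_x)\,dx\,d\dot g. $$
Since $G$ is unimodular and conjugation by $l_u$ multiplies $dx$ by $\det l_u$, every measurable $\varphi\geq0$ on $G/N$ satisfies
\begin{equation}\label{eq:Modular}
\int_{G/N}\varphi(gl_u^{-1})\,d\dot g=\Delta(u)^{\frac nr}\int_{G/N}\varphi(g)\,d\dot g.
\end{equation}

\subsection{The $L^2$-model}\label{sec:Model}

Let $(\pi,\calV_\pi)$ be an irreducible holomorphic representation of the structure group $L_\CC$ of $V_\CC$, with an inner product such that $\pi(l)^*=\pi(l^*)$. Its lowest restricted weight is described by $\mathbf m=(m_1,\ldots,m_r)$ with $m_1\geq\cdots\geq m_r$: for a Jordan frame $(e_j)$, the operator $\pi(P(\sum\lambda_je_j))$ acts on a lowest weight vector by $\prod\lambda_j^{-m_j}$. The group $G$ acts on holomorphic functions $F:T_\Omega\to\calV_\pi$ by $(T_\pi(g)^{-1}F)(z)=\pi(g'(z))^{-1}F(gz)$, and preserves
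\begin{equation}\label{eq:Bergman}
\|F\|^2=\int_{T_\Omega}\|\pi(l_y)^{-1}F(x+iy)\|^2\,\frac{dx\,dy}{\Delta(y)^{\frac{2n}r}}=\int_G\|(T_\pi(g)^{-1}F)(ie)\|^2\,dg.
\end{equation}
For $m_r>\frac{2n}r-1$, the functions of finite norm form an irreducible unitary representation. These representations are the \emph{holomorphic discrete series}, that is, the unitary highest weight representations contained in $L^2(G)$ (see \cite{HC56} and \cite[Section 5]{DG93}).

We use their realization on the cone, for which see \cite[Section 5]{DG93} and also \cite{VR76}. The integral
$$ \Gt=\int_\Omega e^{-2\tr(u)}\pi(l_u)^{-2}\Delta(u)^{-\frac nr}\,d^*u $$
is a positive definite operator on $\calV_\pi$ commuting with $\pi(L\cap K)$. Let $\calH_\sigma$ be the space of functions $\Omega\to\calV_\pi$ that are square-integrable for the inner product
\begin{equation}\label{eq:L2}
\ip fh=\int_\Omega\ip{\Gt\pi(l_u)^{-1}f(u)}{\pi(l_u)^{-1}h(u)}\,d^*u.
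\end{equation}
The Laplace transform
\begin{equation}\label{eq:Laplace}
\calL f(z)=\int_\Omega e^{i(z|u)}\pi(l_u)^{-2}f(u)\,d^*u
\end{equation}
maps $\calH_\sigma$ unitarily onto the space defined by \eqref{eq:Bergman}. (No constant appears with our measures, as one sees from Plancherel's theorem in $x$ and the substitution $y\mapsto l_u^{-1}y$.) The representation $\sigma=\calL^{-1}T_\pi\calL$ satisfies
\begin{equation}\label{eq:Action}
\sigma(n_x)f(u)=e^{-i(x|u)}f(u),\qquad \sigma(l)f(u)=\pi(l^*)^{-1}f(l^*u)\qquad(x\in V,\ l\in L).
\end{equation}

Write $\frakg_\CC=\frakp^+\oplus\frakk_\CC\oplus\frakp^-$ as usual. The lowest $K$-type $E\subseteq\calH_\sigma^\infty$ has dimension $\dim\pi$ and is annihilated by $\frakp^+$. It generates the $K$-finite vectors, so $\calU(\frakg_\CC)E$ is dense in $\calH_\sigma^\infty$.

\subsection{Two general facts}\label{sec:Facts}

The first is \emph{Schur orthogonality} \cite[Proposition 9.6]{Kna86}. An irreducible subrepresentation $\sigma$ of $L^2(G)$ has a \emph{formal degree} $d(\sigma)>0$ such that, for all $f,f',h,h'\in\calH_\sigma$,
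\begin{equation}\label{eq:Schur}
\int_G\ip f{\sigma(g)h}\overline{\ip{f'}{\sigma(g)h'}}\,dg=\frac1{d(\sigma)}\ip f{f'}\ip{h'}h.
\end{equation}
The second is the \emph{Sobolev lemma} for homogeneous spaces \cite[Section 5]{Pou72}. If a Lie group acts unitarily on the $L^2$-sections of a homogeneous vector bundle of finite rank, then the smooth vectors are smooth sections, and evaluation at a point is continuous on the space of smooth vectors.

\section{Generalized Whittaker vectors}\label{sec:Whittaker}

For $v\in\Omega$ let $\psi_v(n_x)=e^{-i(x|v)}$. The space $L^2(G/N,\psi_v)$ consists of the functions $w$ on $G$ with $w(gn)=\psi_v(n)^{-1}w(g)$ and $|w|\in L^2(G/N)$. Because $\psi_v(n)=\psi_e(l_vnl_v^{-1})$, the maps
\begin{equation}\label{eq:Transport}
W\mapsto\Delta(v)^{-\frac n{2r}}\,W\circ\sigma(l_v),\qquad w\mapsto\Delta(v)^{-\frac n{2r}}\,w(\,\cdot\,l_v^{-1})
\end{equation}
take the Whittaker vectors and the Whittaker space for $\psi_e$ bijectively to those for $\psi_v$. They are compatible with $\iota_\sigma$, and the second is a unitary equivalence by \eqref{eq:Modular}. It therefore suffices to treat $\psi=\psi_e$, as we do from now on.

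Fix a real-valued $\alpha\in C_c(\Omega)$ with $\int_\Omega\alpha(u)^2\,d^*u=1$. By \eqref{eq:Action}, the restriction of $\sigma$ to $L$ acts on the sections of a homogeneous bundle over $\Omega$. By the Sobolev lemma, each $\xi\in\calV_\pi$ thus defines a continuous linear form on $\calH_\sigma^\infty$,
$$ W_\xi(f)=\ip{\Gt f(e)}\xi. $$
We also define $h_\xi\in\calH_\sigma$ by $h_\xi(u)=\alpha(u)\pi(l_u)\xi$. Since $(\sigma(l_u)f)(e)=\pi(l_u)^{-1}f(u)$, the definition \eqref{eq:L2} of the inner product reads
\begin{equation}\label{eq:Average}
\ip f{h_\xi}=\int_\Omega\alpha(u)\,W_\xi\big(\sigma(l_u)f\big)\,d^*u\qquad(f\in\calH_\sigma^\infty).
\end{equation}

\begin{proposition}\label{prop:Whittaker}
The map $\xi\mapsto W_\xi$ is an antilinear bijection from $\calV_\pi$ onto $\calH_\sigma^{-\infty,\psi}$.
\end{proposition}

\begin{proof}
By \eqref{eq:Action}, each $W_\xi$ is a Whittaker vector. If $W_\xi=0$, then $h_\xi$ is orthogonal to $\calH_\sigma^\infty$ by \eqref{eq:Average}, so $\xi=0$. It remains to show that $\dim\calH_\sigma^{-\infty,\psi}\leq\dim\pi$.

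View $\frakg_\CC$ as a Lie algebra of holomorphic vector fields on $T_\Omega$. The fields vanishing at $ie$ form one of the two subalgebras $\frakk_\CC\oplus\frakp^\pm$, and $\frakn_\CC$ is a complement because it consists of the constant fields. Complex conjugation preserves $\frakn_\CC$ and exchanges the two subalgebras, so in either case $\frakg_\CC=\frakn_\CC\oplus\frakk_\CC\oplus\frakp^+$. As $E$ is stable under $\frakk_\CC\oplus\frakp^+$, the Poincar\'e--Birkhoff--Witt theorem gives $\calU(\frakg_\CC)E=\calU(\frakn_\CC)E$. A Whittaker vector vanishing on $E$ vanishes on this dense subspace, and hence is zero. Thus $\calH_\sigma^{-\infty,\psi}$ embeds into the dual of $E$.
\end{proof}

We can now define an inner product on $\calH_\sigma^{-\infty,\psi}$ by
\begin{equation}\label{eq:InnerProduct}
\ip{W_\xi}{W_{\xi'}}:=\ip{\Gt\xi'}\xi=\ip{h_{\xi'}}{h_\xi}.
\end{equation}
For general $v\in\Omega$, the same formula is used for the images of the $W_\xi$ under \eqref{eq:Transport}, which are the forms $f\mapsto\Delta(v)^{-\frac n{2r}}\ip{\Gt\pi(l_v)^{-1}f(v)}\xi$.

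\section{The discrete spectrum of the Whittaker space}\label{sec:Spectrum}

\subsection{An isometry into $L^2(G)$}

For a continuous function $w$ on $G$ with $w(gn)=\psi(n)^{-1}w(g)$, put
$$ Aw(g)=\int_\Omega\alpha(u)\,w(gl_u^{-1})\,d^*u. $$

\begin{lemma}\label{lem:Isometry}
For every such $w$,
$$ \int_G|Aw(g)|^2\,dg=\int_{G/N}|w(g)|^2\,d\dot g\ \in[0,\infty]. $$
In particular, $A$ extends to a $G$-equivariant isometry $L^2(G/N,\psi)\to L^2(G)$.
\end{lemma}

\begin{proof}
We have $n_xl_u^{-1}=l_u^{-1}n_{l_ux}$ and $(l_ux|e)=(x|u)$. Hence
$$ Aw(gn_x)=\int_\Omega e^{i(x|u)}\alpha(u)\,w(gl_u^{-1})\,\Delta(u)^{-\frac nr}\,du. $$
As a function of $x$, this is the Fourier transform of a continuous function of compact support, so
$$ \int_V|Aw(gn_x)|^2\,dx=\int_\Omega\alpha(u)^2\,|w(gl_u^{-1})|^2\,\Delta(u)^{-\frac nr}\,d^*u. $$
Integrate over $G/N$. By Tonelli's theorem and \eqref{eq:Modular}, the right-hand side becomes $\int_\Omega\alpha(u)^2\,d^*u\cdot\int_{G/N}|w(g)|^2\,d\dot g$, which proves the identity. Finally, $A$ commutes with left translations, and the continuous elements of $L^2(G/N,\psi)$ are dense.
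\end{proof}

\subsection{The orthogonality relations}

\begin{theorem}\label{thm:Main}
Let $\sigma$ be a holomorphic discrete series representation with formal degree $d(\sigma)$. Then $\sqrt{d(\sigma)}\,\iota_\sigma$ extends to a $G$-equivariant unitary map from $\calH_\sigma\otimes\calH_\sigma^{-\infty,\psi}$ onto the $\sigma$-isotypic component of $L^2(G/N,\psi)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Whittaker}, we only have to consider the coefficients $w=\iota_\sigma(f\otimes W_\xi)$ with $f\in\calH_\sigma^\infty$ and $\xi\in\calV_\pi$. Applying \eqref{eq:Average} to $\sigma(g)^{-1}f$ gives
\begin{equation}\label{eq:Key}
Aw(g)=\int_\Omega\alpha(u)\,W_\xi\big(\sigma(l_u)\sigma(g)^{-1}f\big)\,d^*u=\ip f{\sigma(g)h_\xi}.
\end{equation}
This matrix coefficient lies in $L^2(G)$, so $w\in L^2(G/N,\psi)$ by Lemma~\ref{lem:Isometry}. For a second coefficient $w'=\iota_\sigma(f'\otimes W_{\xi'})$, the same lemma together with \eqref{eq:Schur} and \eqref{eq:InnerProduct} yields
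$$ \ip w{w'}=\ip{Aw}{Aw'}=\frac1{d(\sigma)}\ip f{f'}\ip{h_{\xi'}}{h_\xi}=\frac1{d(\sigma)}\ip f{f'}\ip{W_\xi}{W_{\xi'}}. $$
Hence $\sqrt{d(\sigma)}\,\iota_\sigma$ extends to an equivariant isometry into the isotypic component.

For surjectivity, let $T:\calH_\sigma\to L^2(G/N,\psi)$ be any bounded intertwining operator. It maps smooth vectors continuously to smooth vectors. By the Sobolev lemma, $W(f)=(Tf)(1)$ is therefore a continuous linear form on $\calH_\sigma^\infty$. Equivariance gives $W(\sigma(g)^{-1}f)=Tf(g)$ for all $g\in G$. Thus $W$ is a Whittaker vector and $T=\iota_\sigma(\,\cdot\otimes W)$.
\end{proof}

\begin{corollary}\label{cor:HW}
The contribution of the unitary highest weight representations to the Plancherel formula for $L^2(G/N,\psi)$ is the orthogonal sum of the spaces $\iota_\sigma(\calH_\sigma\otimes\calH_\sigma^{-\infty,\psi})$, where $\sigma$ runs through the holomorphic discrete series.
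\end{corollary}

\begin{proof}
A unitary highest weight representation is determined by its lowest $K$-type. There are thus only countably many, and they can contribute only as subrepresentations. By Lemma~\ref{lem:Isometry}, a subrepresentation of $L^2(G/N,\psi)$ is contained in $L^2(G)$, so only the holomorphic discrete series can occur. Now apply Theorem~\ref{thm:Main}.
\end{proof}

\subsection{The value of the formal dimension}

Theorem~\ref{thm:Main} identifies the formal dimension with the formal degree, for which Harish-Chandra~\cite{HC56} gave a product formula. It can also be read off directly from the model. Let $\Tr$ denote the trace on $\calV_\pi$, and put
$$ \Gamma_\pi=\int_\Omega e^{-2\tr(u)}\pi(l_u)^{-2}\,d^*u. $$

\begin{proposition}\label{prop:Degree}
The integral $\Gamma_\pi$ converges, and
\begin{equation}\label{eq:Degree}
d(\sigma)=\Tr\big(\Gamma_\pi\Gt^{-1}\big).
\end{equation}
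\end{proposition}

\begin{proof}
Evaluation at $ie$ is bounded for the norm \eqref{eq:Bergman}, so for $\xi\in\calV_\pi$ there is $k_\xi\in\calH_\sigma$ with $\ip{\calL f(ie)}\xi=\ip f{k_\xi}$ for all $f$. Comparing \eqref{eq:L2} with \eqref{eq:Laplace}, we find
\begin{equation}\label{eq:Kernel}
k_\xi(u)=e^{-\tr(u)}\pi(l_u)\Gt^{-1}\pi(l_u)^{-1}\xi.
\end{equation}
Let $(\xi_j)$ be an orthonormal basis of $\calV_\pi$. By \eqref{eq:Bergman} and \eqref{eq:Schur},
$$ \|f\|^2=\sum_j\int_G|\ip f{\sigma(g)k_{\xi_j}}|^2\,dg=\frac{\|f\|^2}{d(\sigma)}\sum_j\|k_{\xi_j}\|^2. $$
Therefore
$$ d(\sigma)=\sum_j\|k_{\xi_j}\|^2=\int_\Omega e^{-2\tr(u)}\Tr\big(\pi(l_u)^{-2}\Gt^{-1}\big)\,d^*u. $$
Since $\pi(l_u)^{-2}$ and $\Gt^{-1}$ are positive definite, both claims follow.
\end{proof}

This completes the proof of Theorems~\ref{thm:A} and \ref{thm:B}.

\begin{remark}\label{rem:ClosedForm}
By \cite[Theorem 4]{HC56}, applied to the identity component of $G$, formula \eqref{eq:Degree} has the closed form
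$$ d(\sigma)=\const\times\dim\pi\prod_\beta|\ip{\Lambda+\rho}\beta|. $$
Here $\beta$ runs through the roots in $\frakp^+$, the highest weight $\Lambda$ of $E$ and the half-sum $\rho$ refer to a positive system containing these roots, and the constant depends only on $V$. If $\pi|_{L\cap K}$ is irreducible, then $\Gamma_\pi$ and $\Gt$ are scalars. By \cite[Corollary 2.6]{DG93}, they equal $2^{-|\mathbf m|}\Gamma_\Omega(\mathbf m)$ and $2^{n-|\mathbf m|}\Gamma_\Omega(\mathbf m-\frac nr)$ up to a common factor depending only on $V$. Here $|\mathbf m|=\sum m_j$, and $\Gamma_\Omega$ is the gamma function of the cone. In this case
$$ d(\sigma)=2^{-n}\dim\pi\,\frac{\Gamma_\Omega(\mathbf m)}{\Gamma_\Omega(\mathbf m-\frac nr)}. $$
\end{remark}

\begin{remark}\label{rem:Comparison}
In \cite[Theorem 3.2]{FOO22} the Whittaker vectors are written as $D_\eta(f)=\eta(f(e))$ with $\eta\in\calV_\pi^\vee$, and are given the inner product $\ip{\eta\circ\Gt}{\eta'}$. Our \eqref{eq:InnerProduct} is the same expression, but attached to $W_\xi=D_{\eta\circ\Gt}$, where $\eta=\ip\cdot\xi$. In other words, \eqref{eq:InnerProduct} says that $\ip{D_\eta}{D_{\eta'}}=\ip{\eta\circ\Gt^{-1}}{\eta'}$.
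\begin{enumerate}
\item If $\pi|_{L\cap K}$ is irreducible, the two inner products differ by the scalar $\Gt^2$. In the normalization of \cite{FOO22}, the formal dimension is then
$$ \Gt^2\,d(\sigma)=\const\times\dim\pi\cdot4^{-|\mathbf m|}\,\Gamma_\Omega(\mathbf m)\,\Gamma_\Omega(\mathbf m-\tfrac nr). $$
This agrees with the computation in their proof, but their displayed formula (3.3) has the reciprocal of the factor following $\dim\pi$. As a check, take $V=\RR$, $\pi(l)=l^{-m/2}$, $f(u)=e^{-u}$ and $D(f)=f(1)$. Then $\|f\|^2=\Gt\Gamma_\pi$ and $\|\iota_\sigma(f\otimes D)\|^2=\int_0^\infty e^{-2y}y^{m-2}\,dy=\Gt$. So the constant belonging to $\ip DD=\Gt$ is $\Gt\Gamma_\pi=\const\times4^{-m}\Gamma(m)\Gamma(m-1)$.
\item If $\Gt$ is not a scalar, the two inner products are not proportional, and the orthogonality relations require \eqref{eq:InnerProduct}. The discrepancy arises because the lowest $K$-type of $\calH_\sigma$ consists of the functions \eqref{eq:Kernel}. They reduce to the functions $e^{-\tr(u)}\xi$ used in \cite{FOO22} only when $\Gt$ is a scalar.
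\end{enumerate}
\end{remark}

\end{document}
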